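\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathcal P}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\title{Geodesic laminations of locally $\CAT(0)$ spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Morzadec defined geodesic laminations on the locally $\CAT(0)$ spaces whose universal cover has a cyclically ordered boundary, and classified them on compact half-translation surfaces. We classify them on every compact space of this kind. On a surface with an arbitrary locally $\CAT(0)$ metric, we prove that the area carried by an aperiodic minimal lamination is the product of a transverse invariant measure by length. This measure and the widths of the spikes divide these laminations into four types. Conversely, every transverse measure and, asymptotically, all convex integrable widths occur.\footnote{Keywords: geodesic lamination, $\CAT(0)$ surface, cyclic order, transverse measure, grafting. AMS codes 53C22, 53C23, 57K20.}

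\section{Introduction.}

The purpose of this article is to extend Morzadec's classification of flat geodesic laminations \cite{Mor1,Mor2} to all the compact spaces on which he defines laminations.

Let $X$ be a compact, geodesic, locally $\CAT(0)$ space, with universal cover $\wt X$ and covering group $\Gamma$. We call $X$ a \emph{ribbon space} (\emph{enrubann\'e} in \cite{Mor1}) if $\partial_\infty\wt X$ is given a $\Gamma$-invariant total cyclic order which is continuous on triples of distinct points. Examples are oriented locally $\CAT(0)$ surfaces, fat graphs, convex cores of quasi-Fuchsian closed surface groups, and their products with compact $\CAT(0)$ spaces. Two geodesic lines of $\wt X$ are \emph{interlaced} if their four endpoints are distinct and alternate.

\begin{defi}[\cite{Mor1}]
A lamination of $X$ is a non-empty set $\Lambda$ of local geodesics $\RR\to X$, taken up to translation and called leaves, which is closed for the quotient of the compact-open topology, is stable under reversal, and has no two interlaced lifts. Its support $\Supp\Lambda$ is the union of the images of its leaves. It is minimal if it contains no other lamination.
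\end{defi}

On a compact half-translation surface, every lamination is a finite union of cylindrical components, minimal components, and isolated leaves whose ends merge with these components. Moreover, a minimal component is periodic, or is supported by a finite graph, or fills a domain with parallel straight lines \cite[Th.~1.2 and 6.1]{Mor1}. Our first result makes no assumption on the dimension or on the metric.

\begin{theo}\label{thA}
Every lamination $\Lambda$ of a compact ribbon space is the disjoint union of finitely many blocks and finitely many isolated bands. Each end of a leaf of a band converges to a leaf of a block.
\end{theo}

Here two leaves, or two minimal laminations, are \emph{parallel} if their lifts have the same pairs of endpoints. A \emph{block} is the union of a parallelism class of minimal sublaminations of $\Lambda$; it is closed. An \emph{isolated band} is a parallelism class of leaves, with both orientations, that lie in no minimal sublamination; it is open in $\Lambda$. An end of $\ell$ \emph{converges} to $\ell'$ if $d(\ell(t),\ell')\to0$ along this end, for suitable lifts, and it \emph{merges} with $\ell'$ if this distance is eventually zero. Blocks play the part of the cylindrical components, but they may consist of uncountably many non-periodic minimal laminations, as in the product of a hyperbolic surface with an interval. Theorem \ref{thparam} gives a converse.

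For surfaces we go further. Call a minimal lamination \emph{aperiodic} if it is not a pair of opposite periodic leaves. A \emph{spike} of such a lamination is a pair $(\ell,\ell')$ of lifted leaves with the same forward endpoint, $\ell$ on the left, which become consecutive sides of a complementary region when straightened for a hyperbolic metric. There are finitely many spikes modulo $\Gamma$. The \emph{profile} of a spike is the function $t\mapsto d(\ell(t),\ell')$ on $[0,+\infty)$. The spike is \emph{closed} if $\ell$ merges with $\ell'$, and \emph{open} otherwise. \emph{Area} means two-dimensional Hausdorff measure, and a \emph{finite graph} is a finite union of geodesic segments.

\begin{theo}\label{thB}
Let $\Sigma$ be a compact, connected, oriented surface with $\chi(\Sigma)<0$, endowed with any locally $\CAT(0)$ geodesic distance for which its boundary, possibly empty, is locally geodesic. Every lamination of $\Sigma$ is a finite union of cylindrical components (closed families of parallel periodic leaves in a flat cylinder), of minimal components, and of isolated leaves whose ends converge to leaves of these components.

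If $\Lambda$ is an aperiodic minimal lamination, the area on $\Supp\Lambda$ is locally the product of a transverse invariant measure $\mu_\Lambda$ by the length along the leaves. The profiles of the spikes are convex and integrable, and $\Lambda$ is of one of the following types.
\begin{itemize}
\item \emph{Finite graph type:} all spikes are closed and $\mu_\Lambda=0$. Then $\Supp\Lambda$ is a finite graph.
\item \emph{Recurrent type:} all spikes are closed and $\mu_\Lambda\neq0$. Then $\Supp\Lambda$ is the closure of a connected, locally Euclidean open set $U$, which the leaves foliate by parallel straight lines, and $\Supp\Lambda-U$ is a finite graph.
\item \emph{Hyperbolic type:} some spike is open and $\mu_\Lambda=0$. Then $\Supp\Lambda$ is nowhere dense, has zero area, and is not a finite graph.
\item \emph{Grafted type:} some spike is open and $\mu_\Lambda\neq0$. Then $\Supp\Lambda$ is nowhere dense and has positive area.
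\end{itemize}
\end{theo}

Thus flatness and holonomy in $\{\pm\mathrm{Id}\}$, which are hypotheses in \cite{Mor1}, hold on a dense open part of the support as soon as the support has an interior point. The next theorem shows that there is no further restriction on $\mu_\Lambda$ or on the decay of the profiles.

\begin{theo}\label{thC}
Let $\lambda$ be an aperiodic minimal lamination of a closed oriented hyperbolic surface $S$, with $k$ spikes. Let $\mu$ be a transverse invariant measure on $\lambda$, possibly zero, and let $f_1,\dots,f_k:[0,+\infty)\to[0,+\infty)$ be convex and integrable. There is a locally $\CAT(0)$ metric on $S$ for which the lamination $\Lambda$ with the same endpoints as $\lambda$ satisfies $\mu_\Lambda=\mu$ and, for suitable origins, has profiles $(1+o(1))f_i(t)$ as $t\to+\infty$. In particular, $\lambda$ takes each of the four types for a suitable metric.
\end{theo}

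On cone surfaces, the types found by Morzadec are the only ones.

\begin{coro}\label{corD}
If the metric in Theorem \ref{thB} is Euclidean with finitely many cone points, with arbitrary holonomy, then every aperiodic minimal lamination is of finite graph type or of recurrent type, and the ends of the isolated leaves merge with leaves of the other components.
\end{coro}

The closest results beyond \cite{Mor1} that we know of concern a single simple geodesic avoiding the singularities of a flat metric. Abate and Rakhimov \cite{AR} describe its possible limit sets, and Kholikova and Eralieva \cite{KE} exclude the transversally Cantor ones for arbitrary holonomy. Corollary \ref{corD} overlaps with this last result: it allows leaves through the cone points, whereas \cite{KE} allows angles smaller than $2\pi$. Laminations of grafted type are known from Thurston's grafting (see \cite{Dum}), which the construction behind Theorem \ref{thC} extends. The comparison with a hyperbolic lamination through the boundary at infinity is taken from \cite{Mor1}.

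\medskip
Section \ref{secdef} fixes notation. In Section \ref{secbord} we describe the geodesics of a ribbon space that lie over a minimal hyperbolic lamination. Section \ref{secmin} treats surfaces; its main point is that the area of a piece of lamination pushed along the leaves is a bounded convex function of time, hence is constant. We prove Theorem \ref{thC} in Section \ref{secreal}, and the structure theorems in Section \ref{secstr}.

\section{Definitions.}\label{secdef}

\subsection{Geodesic lines.}

We refer to \cite{BH} for $\CAT(0)$ geometry. The space $\wt X$ is proper and $\CAT(0)$, and $\Gamma$ is torsion-free. Let $\G$ be the space of its oriented geodesic lines. Given a base point $x_0$, we parametrize each line $\ell$ so that $\ell(0)$ is its point nearest to $x_0$. Convergence in $\G$ is then locally uniform convergence.

The group $\Gamma^\pm=\Gamma\times\mathbb Z/2\mathbb Z$ acts on $\G$, the second factor by reversal, and $M(\ell)$ denotes the closure of the orbit of $\ell$. A lamination $\Lambda$ amounts to a non-empty closed invariant subset $\wt\Lambda$ of $\G$ without interlaced lines. Every half-leaf of a minimal lamination is dense in its support, since the leaves on which it accumulates form, with their opposites, a sublamination.

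Put $E(\ell)=(\ell(-\infty),\ell(+\infty))$, and give $C(\xi)=E^{-1}(\xi)$ the Hausdorff distance. The union of the lines of $C(\xi)$ is a closed convex set isometric to $\RR\times C(\xi)$ \cite[II.2.14]{BH}. If $\wt X$ is Gromov hyperbolic, $E$ is a continuous proper map onto the space of pairs of distinct boundary points (see \cite[Lem.~2.6]{Mor1}), so each $C(\xi)$ is non-empty and compact.

\subsection{Hyperbolic laminations.}\label{sechyp}

Let $\lambda$ be a lamination of a compact hyperbolic surface $S$ with geodesic boundary. We identify the leaves of $\wt\lambda$ with their pairs of endpoints. We use the following classical facts (see \cite[Ch.~4]{CB} and \cite[\S I.4.2]{CEG}).

\smallskip\noindent
$\bullet$~ The lamination $\lambda$ is the disjoint union of finitely many minimal components and finitely many non-closed isolated leaves. Each endpoint of a lifted isolated leaf is an endpoint of a lifted leaf of a minimal component.

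\smallskip\noindent
$\bullet$~ If $\lambda$ is minimal and aperiodic, it is transversally a Cantor set. The completion of $S-\lambda$ is the union of a compact set and finitely many spikes. In particular only countably many leaves of $\wt\lambda$, the \emph{boundary leaves}, are sides of complementary regions.

\subsection{Locally $\CAT(0)$ surfaces.}\label{secsurf}

Let $\Sigma$ be as in Theorem \ref{thB}. Its double along the boundary is locally $\CAT(0)$ and contains $\Sigma$ as a locally convex subset, so \emph{we assume from now on that $\Sigma$ is closed}. The cyclic order is that of the circle at infinity of a hyperbolic structure $S$ on $\Sigma$.

A line $\ell$ cuts $\wt\Sigma$ into two closed convex half-planes, whose boundaries at infinity are the two arcs bounded by $E(\ell)$. A line with points strictly on both sides of $\ell$ is interlaced with it, because their intersection is connected and a ray is determined by its origin and endpoint. Hence each leaf of a lifted lamination lies in one of the half-planes bounded by any other leaf.

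Geodesic segments of $\wt\Sigma$ extend to lines \cite[II.5.12]{BH}. Moreover $\Sigma$ is a surface of bounded curvature in the sense of Alexandrov \cite{CHRT}. Consequently its area is finite, and at all but countably many points the space of directions is a circle of length $2\pi$ \cite{Res}. We call these points \emph{regular}. We need the usual distance coordinates (compare \cite{LN}) in the following form.

\begin{lemm}\label{chart}
Let $c$ be a line such that $x=c(t_0)$ is regular, and let $\eps>0$. There is a $(1+\eps)$-bi-Lipschitz map $F$ from a ball about $x$ onto an open subset of $\RR^2$ such that the right derivative of $F\circ\ell$ at $t$ is within $\eps$ of $(0,1)$ for all $(\ell,t)$ near $(c,t_0)$.
\end{lemm}

\dem Put $p_2=c(t_0-1)$, choose $p_1$ with $\angle_x(p_1,p_2)=\pi/2$, and let $F=(d(p_1,\cdot),d(p_2,\cdot))$. For a unit speed geodesic $\sigma$ with $\sigma(0)$ near $x$, put $\theta_i^\pm(\sigma)=\angle_{\sigma(0)}(p_i,\sigma(\pm1))$. By the first variation formula, the right derivative of $F\circ\sigma$ at $0$ is $v(\sigma)=-(\cos\theta_1^+,\cos\theta_2^+)$. The angles $\theta_i^\pm$ are upper semicontinuous in $\sigma$ \cite[II.3.3]{BH}, and $\theta_i^++\theta_i^-\geqslant\pi$, with equality when $\sigma(0)=x$. So $v$ is continuous at every $\sigma$ with $\sigma(0)=x$, where it is a unit vector. This gives the assertion on derivatives.

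Let $y_n\ne z_n$ tend to $x$. Extend the segments $[y_n,z_n]$ to lines, which converge after extraction. The derivative of $F$ along $[y_n,z_n]$ then tends uniformly to a single unit vector, so $|F(y_n)-F(z_n)|/d(y_n,z_n)\to1$. Hence $F$ is $(1+\eps)$-bi-Lipschitz near $x$, and it is open by invariance of domain.\cqfd

\section{Geodesics lying over a hyperbolic lamination.}\label{secbord}

\subsection{The boundary of a ribbon space.}

Let $X$ be a compact ribbon space. We call it \emph{elementary} if any two lines of $\wt X$ that are not interlaced have the same unordered pair of endpoints. When the boundary is a circle, the next lemma is close to \cite[Th.~3.5]{Rua}.

\begin{lemm}\label{model}
If $X$ is not elementary, then $\wt X$ is Gromov hyperbolic, $\Gamma$ is the fundamental group of a compact oriented hyperbolic surface $S$ with geodesic boundary, and there is an equivariant homeomorphism $\partial_\infty\wt X\to\partial_\infty\wt S$ which preserves interlacing.
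\end{lemm}

\dem The compact metrizable space $Z=\partial_\infty\wt X$ has at least three points, and its arcs $(a,b)$ are open by continuity of the order. Call a pair $a\neq b$ a \emph{jump} if $(a,b)$ is empty. Fix $z\in Z$, so that $Z-\{z\}$ is linearly ordered. For a jump with $a,b\ne z$, the open set $(z,b)$ has largest element $a$, hence so does some member of a fixed countable basis. Thus there are countably many jumps.

Insert an open real interval in each jump, and call the result $\widehat Z$. The order on $\widehat Z-\{z\}$ is dense, separable and without endpoints. It is complete, since an unfilled cut would give nested closed arcs of $Z$ with empty intersection. By Cantor's characterization of $\RR$, the set $\widehat Z$ is a circle. The inclusion of $Z$ is continuous, hence is an embedding.

If $\wt X$ were not hyperbolic, it would contain a flat plane \cite[III.H.1.5]{BH}, whose boundary circle would be all of $\widehat Z$. The endpoints of any line would be antipodal in this circle, as the two halves of a line diverge at speed $2$. Distinct antipodal pairs are interlaced, so $X$ would be elementary.

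So $\Gamma$ is a non-elementary hyperbolic group, acting on $Z$ as a uniform convergence group. The stabilizer of a jump is trivial or is generated by an element $h$ whose fixed points $h^-,h^+$ are the ends of the jump. Let $h$ act on the inserted interval as a translation from its repelling point $h^-$ to its attracting point $h^+$. Doing so for one jump in each orbit extends the action to $\widehat Z$.

We check that this is a convergence action. Let $\gamma_n$ be distinct elements. After extraction, there are $a,b\in Z$ such that $\gamma_n\to a$ locally uniformly on $Z-\{b\}$. Let $x_n\to x\neq b$ in $\widehat Z$. To show that $\gamma_nx_n\to a$, we may pass to subsequences and assume that $x_n$ lies in an inserted interval $I_n$. The diameters of distinct inserted intervals tend to $0$. So one end of $I_n$ stays away from $b$, and its image tends to $a$. This suffices if the $\gamma_nI_n$ are distinct. Otherwise we may assume $\gamma_nI_n$ constant. The $I_n$ cannot then be distinct, since the images of both their ends would tend to $a$. So we may assume $I_n$ constant and $\gamma_n=\gamma_1h^{k_n}$, where $h$ generates its stabilizer and $k_n\to+\infty$. Then $b=h^-$, $a=\gamma_1h^+$, and $\gamma_nx_n\to a$ by construction.

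Every orientation-preserving convergence group of the circle is topologically conjugate to a Fuchsian group \cite{Tuk,Gab,CJ}. Here the limit set is $Z$ and the action on its triples of distinct points is cocompact. So this Fuchsian group is convex cocompact, and we take for $S$ its convex core.\cqfd

In the rest of this section $X$ is not elementary. For every lamination $\Lambda$, the set $E(\wt\Lambda)$ is closed, invariant and without interlaced pairs, so it equals $\wt\lambda$ for a lamination $\lambda$ of $S$. We say that $\Lambda$, and the lines of $E^{-1}(\wt\lambda)$, \emph{lie over} $\lambda$.

\subsection{Parallel minimal laminations.}

Suppose that $\gamma_n\in\Gamma^\pm$ and $\gamma_n\xi\to\eta$. By Ascoli's theorem, applied to the embeddings of $\RR\times C(\xi)$, a subsequence of $(\gamma_n)$ converges on $C(\xi)$ to an isometric embedding $j:C(\xi)\to C(\eta)$. We call $j$ a \emph{limit map}. It satisfies $j(c)\in M(c)$ for all $c$. Such maps are used for recurrent geodesics in \cite{Ric}.

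\begin{prop}\label{parallel}
Let $\lambda$ be a minimal lamination of $S$ and $\xi\in\wt\lambda$. The limit maps between leaves of $\wt\lambda$ are onto, and $M(\ell)$ is a minimal lamination for every $\ell$ over $\lambda$. These laminations are the fibres of a continuous surjection $\pi:E^{-1}(\wt\lambda)\to C(\xi)/H$, where $H$ is a compact group of isometries of $C(\xi)$.
\end{prop}

\dem By minimality, there are limit maps in both directions between $C(\eta)$ and $C(\eta')$, for all $\eta,\eta'\in\wt\lambda$. An isometric embedding of a compact metric space into itself is onto, so all these maps are onto.

Let $\ell\in C(\eta)$ and $\ell'\in M(\ell)\cap C(\eta')$. Choose limit maps $j:C(\eta)\to C(\eta')$ with $j(\ell)=\ell'$, and $j':C(\eta')\to C(\eta)$. Then $(j'j)^n(\ell)\in M(\ell')$ for all $n\geqslant1$. Every point is recurrent for an isometry of a compact space, so $\ell\in M(\ell')$. Hence $M(\ell)$ is minimal, and these sets partition $E^{-1}(\wt\lambda)$.

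Let $H$ be the closed group of isometries $h$ of $C(\xi)$ such that $h(c)\in M(c)$ for all $c$. It contains the limit maps from $C(\xi)$ to itself, so $M(\ell)\cap C(\xi)$ is exactly one orbit $\pi(\ell)$ of $H$. If $\ell_n\to\ell$, write $\ell_n=j_n(c_n)$, where $j_n$ is a limit map defined on $C(\xi)$. After extraction $c_n\to c$. Then $j_n(c)\to\ell$, so $\ell\in M(c)$ and $\pi(\ell_n)=Hc_n$ tends to $Hc=\pi(\ell)$.\cqfd

\subsection{Asymptotic rays.}

\begin{lemm}\label{asympt}
Let $\lambda$ be a minimal lamination of $S$, and let $\ell\in\G$ have the same forward endpoint as $\eta\in\wt\lambda$. Then there is $c\in C(\eta)$ such that $d(\ell(t),c)\to0$ as $t\to+\infty$, and $M(c)\subset M(\ell)$.
\end{lemm}

\dem Choose $t_n\to+\infty$ and $\gamma_n\in\Gamma$ such that $\gamma_n(\ell(t_n+\cdot))$ converges to a line $\ell_\infty$. The forward half of $\ell$ stays at bounded distance from any line of $C(\eta)$, so $\gamma_n\eta\to E(\ell_\infty)$, which belongs to $\wt\lambda$. After extraction, $(\gamma_n)$ defines a limit map. It is onto, so $\gamma_nc\to\ell_\infty$ for some $c\in C(\eta)$. Thus $d(\ell(t_n),c)\to0$, and $d(\ell(t),c)\to0$ by convexity. Finally $M(c)=M(\ell_\infty)\subset M(\ell)$ by minimality.\cqfd

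\section{Minimal laminations of a surface.}\label{secmin}

We return to the closed surface $\Sigma$ and its hyperbolic structure $S$.

\subsection{Flat strips and boxes.}

Flat strips in closed nonpositively curved Riemannian surfaces of genus at least $2$ are periodic \cite{RH}. We only need the easy case of simple geodesics, which requires no smoothness.

\begin{lemm}\label{strip}
Let $\xi$ be a lifted leaf of a lamination of $S$. Either $C(\xi)$ is a single line, or the leaf is closed and the lines of $C(\xi)$ project to the parallel periodic geodesics of a flat cylinder.
\end{lemm}

\dem Two lines of $C(\xi)$ bound a flat strip, which is the whole region between them by invariance of domain. Of any three, one separates the other two. So their union is a flat strip $P$; assume that its width is positive. If the interiors of $P$ and $\gamma P$ meet, for some $\gamma\in\Gamma$, the lines of the two strips through a common interior point do not cross. They therefore coincide, and $\gamma$ fixes $\xi$. Since $P$ has infinite area and $\Sigma$ has finite area, the stabilizer of $\xi$ is non-trivial. Its generator preserves the orientation, so it acts on $P$ as a translation.\cqfd

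For the rest of this section, $\Lambda$ is an aperiodic minimal lamination. By Lemma \ref{strip}, it lies over an aperiodic minimal lamination $\lambda$, and $E:\wt\Lambda\to\wt\lambda$ is a homeomorphism.

A \emph{box} is a non-empty set $J\subset\wt\Lambda$ corresponding to the leaves of $\wt\lambda$ that cross, in a given direction, a compact geodesic arc of $\wt S$ with endpoints off $\wt\lambda$. It is a Cantor set, open in $\wt\Lambda$ and ordered from left to right. For an interval $I=[\ell,\ell']$ of $J$, put
$$w_I(t)=d(\ell(t),\ell'),\qquad \rho(I)=\inf_{\RR} w_I.$$
The function $w_I$ is convex. A \emph{gap} is an interval with exactly two elements; they are boundary leaves. Enumerate the gaps of $J$, and let $\Pa_n$ be the partition of $J$ into boxes obtained by cutting at the first $n$ gaps. Its mesh tends to $0$.

Call $J$ \emph{$T$-thin} if $d(\ell(t),\ell'(t))\leqslant1/4$ for all $\ell,\ell'\in J$ and $|t|\leqslant T+2$. For every $T$, the boxes of $\Pa_n$ are $T$-thin when $n$ is large.

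\begin{lemm}\label{cross}
Let $I_1,\dots,I_m$ be intervals of a box $J$, with $\max I_i\leqslant\min I_{i+1}$, and put $\ell_i=\min I_i$.

\noindent $(1)$ A geodesic segment $\sigma$ from the first leaf of $J$ to the last contains points $\ell_i(s_i)$ such that $\sum_i w_{I_i}(s_i)\leqslant\operatorname{length}\sigma$.

\noindent $(2)$ If $J$ is $T$-thin, then $\sum_i\max_{[-T-1,T+1]}w_{I_i}\leqslant1/2$.
\end{lemm}

\dem By Section \ref{secsurf}, $\sigma$ meets every leaf of $J$, and the first time at which it does so is a non-decreasing function of the leaf. This gives (1). Apply (1) to the segment joining the points of parameter $T+2$ on the two extreme leaves. Its length is at most $1/4$, and $|s_i-(T+2)|\leqslant1/2$. Doing the same at $-T-2$ gives (2) by convexity.\cqfd

In particular, for every box $J$ and every $T$,
\begin{equation}\label{bound}
\sup_n\sum_{I\in\Pa_n}\max_{[-T,T]}w_I<+\infty.
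\end{equation}

\subsection{Area of the support.}

Put $e(\ell,t)=\ell(t)$, and let $N\subset\wt\Sigma$ be the union of the boundary leaves. It is $\Gamma$-invariant and has zero area. Two distinct unoriented leaves belong, once suitably oriented, to a common box. If they meet at $x$, all the leaves between them pass through $x$, and these include the leaves of a gap. So a point outside $N$ lies on at most one unoriented leaf. Therefore
$$\nu(A)=\Area(e(A))$$
defines a Radon measure on $J\times\RR$, for every box $J$.

\begin{lemm}\label{weak}
The measures $\nu_n=\sum_{I\in\Pa_n}\delta_{\min I}\otimes w_I(t)\,dt$, where $\delta$ denotes a Dirac mass, converge weakly to $\nu$ on $J\times\RR$.
\end{lemm}

\dem They are locally bounded by \eqref{bound}. Let $\nu_\infty$ be the limit of a subsequence. For any point $x$, a leaf spends time at most $2r$ in the open ball $B(x,r)$. So \eqref{bound} gives $\nu_n(e^{-1}B(x,r))=O(r)$, uniformly in $n$. Thus $\nu_\infty$, like $\nu$, vanishes on the preimage of the countable set of non-regular points.

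Let $c\in J$ with $c(t_0)$ regular, let $\eps$ be small, and let $F$ be given by Lemma \ref{chart}. For $\ell$ in a small box $J'$ containing $c$, the part of $\ell$ near time $t_0$ is sent by $F$ to a graph $\{(g_\ell(y),y):y\in Y\}$, where $Y$ is a fixed open interval. The function $g_\ell$ is $O(\eps)$-Lipschitz. It depends continuously on $\ell$, and monotonically since leaves do not cross. We use $(\ell,y)$ as coordinates on a neighbourhood $V=J'\times Y$ of $(c,t_0)$. After shrinking $V$, for $I=[\ell,\ell']\subset J'$,
$$w_I(t)\,dt=(1+O(\eps))\,|g_{\ell'}(y)-g_\ell(y)|\,dy.$$

Let $A=J''\times Y''\subset V$ be the product of a box and an interval. For $n$ large, $\nu_n(A)$ is, up to a factor $1+O(\eps)$, the Lebesgue measure of the union of the planar regions over $Y''$ lying between the two extreme graphs of $I$, for $I\in\Pa_n$ contained in $J''$. As $n\to\infty$, these unions decrease to $F(e(A))$, whose Lebesgue measure is $(1+O(\eps))\nu(A)$. Approximating continuous functions by step functions, we see that $\nu_\infty$ and $\nu$ agree on $V$ up to a factor $1+O(\eps)$.

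Such neighbourhoods cover the preimage of the regular points, the implied constants are absolute, and $\eps$ is arbitrary. Hence $\nu_\infty=\nu$.\cqfd

The next proposition replaces the Riemannian fact that bounded Jacobi fields are parallel in nonpositive curvature.

\begin{prop}\label{area}
There is a unique $\Gamma^\pm$-invariant Radon measure $\mu=\mu_\Lambda$ on $\wt\Lambda$ such that $\nu=\mu\otimes dt$ on $J\times\RR$ for every box $J$. It has no atom, and it is zero or has full support. For every box $J$ and every compact interval $K\subset\RR$,
\begin{equation}\label{osc}
\lim_n\sum_{I\in\Pa_n}\min_Kw_I=\lim_n\sum_{I\in\Pa_n}\max_Kw_I=\mu(J).
\end{equation}
\end{prop}

\dem The functions $W_n=\sum_{I\in\Pa_n}w_I$ are convex, non-negative and locally uniformly bounded. By Lemma \ref{weak}, $W_n\,dt$ converges weakly to the projection of $\nu$ on $\RR$. So $W_n$ converges locally uniformly to a convex function $W\geqslant0$, and
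$$\int_t^{t+1}W=\Area(D_t),\qquad\text{where }D_t=e(J\times[t,t+1]).$$

Let $m$ be the number of $\gamma\in\Gamma$ such that $\gamma D_0$ meets $D_0$; it is finite since $D_0$ is compact. We claim that $D_t-N$ contains at most $2m$ points of any orbit $\Gamma x$. Let $c$ be the leaf through $x$, with a chosen orientation. If $\gamma x\in D_t$, then $\gamma c$ or its opposite belongs to $J$, and this divides such elements $\gamma$ into two classes. Let $\gamma,\gamma'$ be in the same class, with $\gamma x=\ell(s)$ and $\gamma'x=\ell'(s')$, where $\ell,\ell'\in J$ and $s,s'\in[t,t+1]$. Then $\gamma'\gamma^{-1}$ sends $\ell$ to $\ell'$ with its orientation, so it sends $\ell(s-t)\in D_0$ to $\ell'(s'-t)\in D_0$. This proves the claim.

Hence $\Area(D_t)\leqslant2m\Area(\Sigma)$ for all $t$, and the convex function $W$ is constant. The same holds for every box contained in $J$. So $\nu=\mu\otimes dt$, where $\mu(B)=\nu(B\times[0,1])$, and $W=\mu(J)$. These measures agree on overlapping boxes. A change of base point, or an element of $\Gamma^\pm$, changes the parameter on each leaf by an isometry of $\RR$. So $\mu$ is independent of the base point and invariant. Since all orbits are dense and $\wt\Lambda$ has no isolated point, $\mu$ has no atom, and is zero or has full support.

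Finally, let $K\subset[-T,T]$ and $L>T$. By convexity, the slopes of $w_I$ on $K$ are at most $(w_I(L)+w_I(-L))/(L-T)$ in absolute value. Hence
$$\limsup_n\sum_{I\in\Pa_n}\Big(\max_Kw_I-\min_Kw_I\Big)\leqslant\frac{4T\mu(J)}{L-T}.$$
Letting $L\to+\infty$ gives \eqref{osc}, since $W_n\to\mu(J)$.\cqfd

The distances between leaves are controlled by $\mu$ and by the gaps.

\begin{prop}\label{width}
$(1)$ Every interval $I$ of a box $J$ satisfies $\rho(I)\geqslant\mu(I)$, and $\mu(J)=\lim_n\sum_{I\in\Pa_n}\rho(I)$.

\noindent $(2)$ If $J$ is $T$-thin, $|s|\leqslant T$ and $K=[s-1,s+1]$, then, summing over the gaps $G$ of $J$,
$$\mu(J)+\sum_G\min_Kw_G\;\leqslant\;w_J(s)\;\leqslant\;\mu(J)+\sum_G\max_Kw_G.$$
\end{prop}

\dem (1) A segment joining the extreme leaves of $J$ meets the leaves of $J$ at bounded parameters. By Lemma \ref{cross}(1) and \eqref{osc}, its length is at least $\mu(J)$. So $\rho\geqslant\mu$ on boxes. Exhausting the interior of an interval by boxes extends this to intervals, as $\mu$ has no atom. Then $\mu(J)\leqslant\sum_{I\in\Pa_n}\rho(I)\leqslant W_n(0)$, and $W_n(0)\to\mu(J)$.

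(2) The boxes of $\Pa_n$ and the first $n$ gaps form a chain of intervals, the last leaf of each being the first leaf of the next. Let $\ell_0=\min J$. The shortest segment from $\ell_0(s)$ to $\max J$ has length at most $1/4$, so it meets the leaves at parameters in $K$. By Lemma \ref{cross}(1), $w_J(s)$ is at least the sum of the $\min_Kw_I$ over the chain.

For the other inequality, start from $\ell_0(s)$ and project successively on the last leaf of each interval of the chain. As long as the distance travelled is at most $1/2$, the current point has its parameter within $3/4$ of $s$, so the step across the next interval $I$ has length at most $\max_Kw_I$. By Lemma \ref{cross}(2) and induction, this holds at every step. So $w_J(s)$ is at most the sum of the $\max_Kw_I$ over the chain. Let $n\to\infty$ and use \eqref{osc}.\cqfd

\subsection{Closed and open spikes.}

We shall use the following consequence of the compactness of the space of parametrized leaves of $\Lambda$. Suppose that, for each leaf of $\wt\Lambda$ and each base point on it, a box containing this leaf is given. Then finitely many of these boxes $J_i$, each with its own base point, \emph{cover} $\Lambda$: every pointed leaf has a $\Gamma$-translate in some $J_i\times(-1,1)$.

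\begin{lemm}\label{integ}
The profile $f$ of a spike $(\ell,\ell')$ is convex, tends to $0$ and is integrable.
\end{lemm}

\dem It is convex, and it tends to $0$ by Lemmas \ref{asympt} and \ref{strip}. So it is non-increasing. Cover $\Lambda$ by finitely many $0$-thin boxes $J_i$. For each integer $n\geqslant0$, let $\gamma_n$ send the pointed leaf $(\ell,n)$ to $(\gamma_n\ell,s_n)\in J_{i(n)}\times(-1,1)$. Since $f\to0$ and boxes are compact and open, $\gamma_n\ell'\in J_{i(n)}$ for $n$ large. Then $G_n=[\gamma_n\ell,\gamma_n\ell']$ is a gap, and $f(n)=w_{G_n}(s_n)$. As $\ell$ has trivial stabilizer, the pair $(i(n),G_n)$ determines $\gamma_n$, hence $n-s_n$. So it occurs for at most two values of $n$. By Lemma \ref{cross}(2), $\sum_nf(n)<+\infty$.\cqfd

\begin{lemm}\label{closed}
Suppose that all spikes are closed. If $\mu=0$, then $\Supp\Lambda$ is a finite graph. If $\mu\ne0$, it has the form stated for the recurrent type in Theorem \ref{thB}.
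\end{lemm}

\dem Let $J$ be a box, defined by an arc of $\wt S$. Given a compact subset of the completion of $S-\lambda$, only finitely many gaps of this arc meet its preimage. So, for any prescribed depth, all but finitely many gaps cross a spike beyond that depth. Since the spikes are closed, and $\wt S$ and $\wt\Sigma$ are equivariantly quasi-isometric, $w_G$ vanishes on $[-3,3]$ for all but finitely many gaps $G$.

Cutting at the exceptional gaps, we can cover $\Lambda$ by finitely many $2$-thin boxes in which every $w_G$ vanishes on $[-3,3]$. Let $J=[\ell_0,\ell_1]$ be one of them. By Proposition \ref{width}(2), $w_{J'}=\mu(J')$ on $[-2,2]$ for every box $J'\subset J$.

Suppose $\mu=0$. Every leaf $\ell$ such that $[\ell_0,\ell]$ is a box contains $\ell_0([-2,2])$. By density, so does every leaf of $J$. Hence $e(J\times[-1,1])\subset\ell_0([-2,2])$, and the support is a finite graph.

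Suppose $\mu\ne0$. By Proposition \ref{width}(1), the segments from $\ell_0(\pm2)$ to their projections on $\ell_1$ realize the distance $\mu(J)>0$ between these lines. They therefore make angles at least $\pi/2$ with both. By the flat quadrilateral theorem \cite[II.2.11]{BH}, they are the two ends of a convex Euclidean rectangle $R$ of length $4$ and width $\mu(J)$. A leaf $\ell\in J$ meets both ends. Its distances to $\ell_0$ and $\ell_1$ are at least $\mu([\ell_0,\ell])$ and $\mu([\ell,\ell_1])$, whose sum is $\mu(J)$. So it crosses $R$ parallel to $\ell_0$, at distance $\mu([\ell_0,\ell])$. As $\mu$ has no atom, these segments fill $R$. No leaf meets the interior of $R$ in another direction, since it would cross them. By thinness, $e(J\times[-1,1])$ lies in $R$ and avoids its ends.

Let $U$ be the support minus the projections of the sides, carried by $\ell_0$ and $\ell_1$, of these finitely many rectangles. It is open, locally Euclidean and foliated by parallel leaves. Since $\rho\geqslant\mu$ and $\mu$ has full support, two distinct leaves of a box can meet only if they form a gap. So $U$ contains every leaf that is not a boundary leaf. Such a leaf is dense in the support, so $U$ is connected and dense in the support.\cqfd

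\begin{lemm}\label{open}
If some spike is open, $\Supp\Lambda$ is nowhere dense and is not a finite graph.
\end{lemm}

\dem Let $(\ell,\ell')$ be an open spike, with profile $f$ and common endpoint $z$. The two lines are disjoint, by uniqueness of the ray from a point to $z$. On the shortest segment from $\ell(t)$ to $\ell'$, choose a point $y_t$ strictly between them. Let $A$ be the closed arc bounded by $\ell(-\infty)$ and $\ell'(-\infty)$ that avoids $z$. A leaf through $y_t$ lies between $\ell$ and $\ell'$, so its endpoints are in $A\cup\{z\}$. By definition of a spike, they are both in $A$. By Gromov hyperbolicity, the union of such lines does not accumulate at $z$. Since $y_t\to z$, the point $y_t$ is on no leaf for $t$ large. Now $d(y_t,\ell(t))\to0$ and half-leaves are dense in the support, so the support has empty interior.

If the support were a finite graph, the distance between a vertex and an edge of its preimage would take only finitely many values below $1$. As $\ell$ passes through vertices at arbitrarily large times and $f\to0$, the profile would vanish somewhere, a contradiction.\cqfd

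\section{Minimal laminations with prescribed measure and spikes.}\label{secreal}

In this section we prove Theorem \ref{thC}. We change the widths of the spikes of $\lambda$, and thicken its leaves according to $\mu$.

For $a>0$ small, the spikes have ends $Q_i=[0,+\infty)\times[0,1]$, with disjoint interiors and with metric $dt^2+a^2e^{-2t}du^2$. We call $t$ the \emph{depth}. The arcs $\{t\}\times[0,1]$ extend across $\lambda$ to Thurston's horocyclic foliation of $Q=\lambda\cup\bigcup_iQ_i$ (see \cite[\S8.9]{Thu1} and \cite{Thu2}). Its leaves, called \emph{ties}, are orthogonal to $\lambda$, and sliding along them preserves length on the leaves of $\lambda$. For $a$ small the ties are compact arcs of bounded length; otherwise, letting $a\to0$ would give an arc contained in $\lambda$ and orthogonal to it.

A \emph{chart} is an embedded product $A\times B\subset Q$ of compact intervals, where each $\{t\}\times B$ lies in a tie, and each $A\times\{x\}$ is a unit speed segment of a leaf or of a line $u=\text{constant}$. Consider a point or compact arc of a tie that avoids the open arcs $\{0\}\times(0,1)$ of the $Q_i$. It has a neighbourhood consisting of a chart, with a small half-disc of a complementary region attached at each end of the arc that lies on the frontier of $Q$.

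\medskip\noindent{\bf Proof of Theorem \ref{thC}.}
Let $h$ be equal to $ae^{-t}$ on $[0,1]$ and continued by its tangent line. Choose $c_i$ with $f_i(c_i)\leqslant a/e$, and put $g_i(t)=\max(h(t),f_i(t+c_i))$. This function is convex, non-increasing and integrable. It equals $ae^{-t}$ on $[0,1]$ and $f_i(t+c_i)$ for $t\geqslant2$. For $n\geqslant1$, let $g_i^n$ be equal to $g_i$ on $[0,n]$ and continued by the positive part of its right tangent at $n$. These convex functions have compact support and increase to $g_i^\infty=g_i$.

For $n\leqslant\infty$, give the ties the atomless measure
$$m^n=\mu+\sum_ig_i^n(t)\,du.$$
In a chart, each passage $G$ of a spike contributes a term $g_G^n(t)\,du$, where $g_G^n$ is $g_i^n$ composed with an isometry of $\RR$. Apart from at most two partial passages, a spike crosses the chart along non-overlapping intervals of depths of equal length. Hence
\begin{equation}\label{summ}
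\sum_G\max_Ag_G^\infty<+\infty,
\end{equation}
and $m^n(\{t\}\times[x,x'])$ is finite and continuous in $(t,x,x')$.

Let $\Sigma_n$ be obtained from $S$ by collapsing every arc of tie of $m^n$-measure zero. The ties have bounded length, so this is an upper semicontinuous decomposition of $S$ into points and arcs. By Moore's theorem \cite[\S25]{Dav}, $\Sigma_n$ is a surface and the quotient map is homotopic to a homeomorphism. It suffices to construct the metric on $\Sigma_\infty$.

\smallskip\noindent\emph{The metric for finite $n$.}
In a chart, only finitely many $g_G^n$ are not identically zero. Cut the chart along the sides of these passages. Give each of them the metric $dt^2+g_G^n(t)^2du^2$. Replace each remaining strip $A\times B'$ by the Euclidean rectangle $A\times[0,\mu(B')]$, by means of the distribution function of $\mu$. Keep the hyperbolic metric outside $Q$. These definitions are compatible, since the metric is unchanged in the spikes at depth less than $1$. They give a length metric on $\Sigma_n$.

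A strip with metric $dt^2+g(t)^2du^2$, where $g$ is convex and positive, is $\CAT(0)$ \cite{AB}. The same holds for $g\geqslant0$, as a limit of the metrics given by $g+\eps$. The lines $u=\text{constant}$ are geodesics, because $t$ is $1$-Lipschitz. So $\Sigma_n$ is obtained locally by gluing, one after another along geodesic segments, finitely many such strips and at most two hyperbolic half-discs. It is locally $\CAT(0)$ by Reshetnyak's gluing theorem \cite[II.11.1]{BH}, and the leaves of $\lambda$ map to unit speed local geodesics.

\smallskip\noindent\emph{The limit.}
Let $d_n$ be the pseudo-distance on $\wt S$ pulled back from $\wt\Sigma_n$. Comparing the strips gives $d_n\leqslant d_{n+1}$. In a chart,
$$d_n((t,x),(t',x'))\leqslant|t-t'|+m^\infty(\{t\}\times[x,x']),$$
and on the unchanged discs and half-discs $d_n$ is at most the hyperbolic distance. So $d=\sup_nd_n$ is a continuous invariant pseudo-distance, and $d_n\to d$ locally uniformly by Dini's theorem. Two points are at distance $0$ for $d$ exactly when they are joined by an arc of tie that is null for every $m^n$, that is, for $m^\infty$. Thus $d$ is a continuous distance on $\wt\Sigma_\infty$. Its closed balls are compact since $d\geqslant d_1$, so it defines the topology. The existence of midpoints and the $\CAT(0)$ inequality pass to the limit. Hence $\Sigma_\infty$ is locally $\CAT(0)$, and the images of the leaves of $\lambda$ are the leaves of $\Lambda$.

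\smallskip\noindent\emph{The profiles.}
Let $(\ell,\ell')$ be the $i$-th spike, parametrized by depth, and write $g=g_i$. The tie gives $d_n(\ell(t),\ell')\leqslant g(t)$. Let $t>g(t)$ and $n>t+g(t)$. In $\wt\Sigma_n$, the shortest segment from $\ell(t)$ to $\ell'$ lies between the two lines, by convexity of half-planes. Its length is at most $g(t)$, so it stays in the spike, at depth at most $t+g(t)$. Its length is therefore at least $g(t+g(t))$. In the limit, by convexity of $g$,
$$g(t)(1+g'(t))\leqslant g(t+g(t))\leqslant d(\ell(t),\ell')\leqslant g(t),$$
where the right derivative $g'(t)$ tends to $0$. After a shift of the origin by $c_i$, the profile is $(1+o(1))f_i(t)$.

\smallskip\noindent\emph{The measure.}
Let $I$ be a box. For $y\in\wt S$, let $\varphi(y)$ be the $\mu$-measure of the set of leaves of $I$ that have $y$ strictly on their right. This continuous function is constant on complementary regions, and in each Euclidean rectangle it is a $1$-Lipschitz function of the transverse coordinate. So it is $1$-Lipschitz for every $d_n$, and $\rho(I)\geqslant\mu(I)$. If the leaves of $I$ cross a chart, a tie gives
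$$\rho(I)\leqslant\mu(I)+\sum_{G\text{ gap of }I}\max_Ag_G^\infty.$$
Sum over $I\in\Pa_n$, for a small box $J$, and let $n\to\infty$. By \eqref{summ} and Proposition \ref{width}(1), $\mu_\Lambda(J)=\mu(J)$. Hence $\mu_\Lambda=\mu$.

Finally, every minimal hyperbolic lamination carries a non-zero transverse invariant measure. Taking $\mu$ zero or not, and $f_i=0$ or $f_i=e^{-t}$, gives the four types.\cqfd

\section{Structure theorems for geodesic laminations.}\label{secstr}

We first give the precise form of Theorem \ref{thA}.

\begin{theo}\label{thparam}
Let $X$ be a compact ribbon space. If $X$ is elementary, every lamination is a single block. Otherwise, with $S$ as in Lemma \ref{model}, the laminations of $X$ are exactly the sets
$$\wt\Lambda=\bigcup_i\pi_i^{-1}(A_i)\;\cup\;\bigcup_j\Gamma^\pm B_j$$
obtained from the following data:
\begin{itemize}
\item a lamination $\lambda$ of $S$, with minimal components $\lambda_i$, and with one lift $\eta_j$ of each non-closed isolated leaf;
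\item for each $i$, a non-empty closed subset $A_i$ of the target $C(\xi_i)/H_i$ of the map $\pi_i$ associated with $\lambda_i$ by Proposition \ref{parallel};
\item for each $j$, a non-empty closed set $B_j\subset C(\eta_j)$ such that both ends of each of its lines converge to lines of $\bigcup_i\pi_i^{-1}(A_i)$.
\end{itemize}
The sets $\pi_i^{-1}(A_i)$ are the blocks, and the sets $\Gamma^\pm B_j$ are the isolated bands.
\end{theo}

\dem If $X$ is elementary, all the lines of $\wt\Lambda$ belong, up to reversal, to a single $C(\xi)$. The stabilizer of $\xi$ in $\Gamma^\pm$ acts on $C(\xi)$ by isometries, so its orbit closures form a partition. Hence $\Lambda$ is a union of parallel minimal laminations.

Otherwise, let $\Lambda$ lie over $\lambda$. By Proposition \ref{parallel}, the part of $\wt\Lambda$ over $\lambda_i$ is $\pi_i^{-1}(A_i)$, where $A_i$ is the image of the compact set $\wt\Lambda\cap C(\xi_i)$. It is a block. Put $B_j=\wt\Lambda\cap C(\eta_j)$. This set is compact, and it is open in $\wt\Lambda$ because $\eta_j$ is isolated. By Section \ref{sechyp} and Lemma \ref{asympt}, each end of a line $\ell\in B_j$ converges to a line $c$ over some $\lambda_i$, with $M(c)\subsetneq M(\ell)\subset\wt\Lambda$. So $c$ belongs to a block, and $\ell$ belongs to no minimal lamination.

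Conversely, such data define an invariant set without interlaced lines, and we must check that it is closed. The sets $\pi_i^{-1}(A_i)$ are closed. Suppose that $\gamma_n\ell_n\to\ell_\infty$, with $\gamma_n\in\Gamma^\pm$ and $\ell_n\in B_j$. After extraction, $\ell_n$ tends to some $\ell\in B_j$ for the Hausdorff distance, so $\gamma_n\ell\to\ell_\infty$. If $(\gamma_n)$ has a constant subsequence, then $\ell_\infty\in\Gamma^\pm B_j$. Otherwise, after extraction, the points $\gamma_n^{-1}x_0$ go to one end of $\ell$ while staying at bounded distance from $\ell$. This end converges to a line $c$ of some $\pi_i^{-1}(A_i)$, so $\ell_\infty\in M(c)\subset\pi_i^{-1}(A_i)$.\cqfd

\noindent{\bf Proof of Theorem \ref{thB}.}
Apply Theorem \ref{thparam} and Lemma \ref{strip}. A block over a closed leaf is a cylindrical component or a pair of opposite periodic leaves. Every other block is a single aperiodic minimal lamination, and every band is a single leaf with its opposite. Proposition \ref{area} gives $\mu_\Lambda$, and shows that the support has positive area if and only if $\mu_\Lambda\ne0$. Lemma \ref{integ} gives the assertion on profiles, and Lemmas \ref{closed} and \ref{open} give the four descriptions.\cqfd

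\noindent{\bf Proof of Corollary \ref{corD}.}
By Theorem \ref{thB} and Lemma \ref{integ}, it suffices to show that if $\ell,\ell'$ are leaves of a lifted lamination and $d(\ell(t),\ell')\to0$ as $t\to+\infty$, then they meet. Suppose that they are disjoint.

The saddle connections contained in leaves have embedded, pairwise disjoint interiors, since leaves do not cross. They are essential and pairwise non-homotopic relative to their endpoints, by uniqueness of geodesics. As in \cite[Lem.~3.8]{Mor1}, an Euler characteristic count shows that there are finitely many of them. Hence the angles made by $\ell$ and $\ell'$ at cone points take finitely many values.

Consider the quadrilaterals bounded by $\ell$, $\ell'$, a fixed segment joining them, and a short segment joining them far towards their common endpoint. Call \emph{excess} the angle minus $2\pi$ at an interior point, and the inner angle minus $\pi$ at a point of a side other than a corner. The excesses are non-negative, and their sum is at most $2\pi$ by the Gauss--Bonnet formula. The non-zero ones at interior points and on $\ell\cup\ell'$ are bounded below, so their number is bounded independently of the quadrilateral.

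Far enough towards the endpoint, the region between $\ell$ and $\ell'$ is thus Euclidean with two straight sides. There $d(\ell(t),\ell')$ is a positive affine function of $t$, and it cannot tend to $0$.\cqfd

\end{document}
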